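\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\eps{\varepsilon}
\def\cL{\mathcal{L}}
\def\cR{\mathcal{R}}
\def\cF{\mathcal{F}}
\def\cD{\mathcal{D}}
\def\cK{\mathcal{K}}
\def\cB{\mathcal{B}}
\def\bH{\mathbf{H}}
\def\bG{\mathbf{G}}
\def\bS{\mathbf{S}}
\def\bU{\mathbf{U}}
\def\bI{\mathbf{I}}
\def\bkappa{\boldsymbol{\kappa}}
\renewcommand{\hat}{\widehat}

\begin{document}

\title{A short proof of the diffusion limit\\ in waveguides with random boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Alonso, Borcea and Garnier on the long range diffusion limit of the mode amplitudes in a waveguide with random boundaries. The proof rests on one observation: the mode coupling matrix is a skew Hermitian boundary term plus an exact derivative. Removing the derivative leaves a unitary evolution, whose limit follows from two integrations and the mixing inequality. No diffusion approximation theorem is needed. We obtain every coefficient of the generator, including the dispersion due to the evanescent modes, and we also cover resonant wavenumbers.
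\end{abstract}

\section{Introduction}
\label{sect:intro}
We study a time harmonic acoustic wave in a two dimensional waveguide, with range $z$ and cross-range $x$. Away from the source, the pressure $\hat p(x,z)$ at frequency $\omega$ solves
\begin{equation}
\label{eq:helm}
\left[\partial_z^2+\partial_x^2+V(x)\right]\hat p=0,\qquad V(x)=\omega^2/c^2(x),
\end{equation}
where the wave speed $c$ is positive and of class $C^2$. The pressure vanishes at the boundaries
\begin{equation}
\label{eq:walls}
x=\eps X\mu(z)\qquad\mbox{and}\qquad x=X[1+\eps\nu(z)],
\end{equation}
where $\mu$ and $\nu$ are stationary random processes and $\eps\ll1$. Alonso, Borcea and Garnier \cite{ABG} model the amplitudes of the forward going modes by a closed linear system of random differential equations. Their main theorem \cite[Theorem 4.2]{ABG} says that over ranges of order $\eps^{-2}$ the solution of this system converges in distribution to a diffusion with an explicit generator.

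Our goal is a simple and complete proof of this theorem. The argument in \cite{ABG} has two parts: the diffusion approximation theorem of Papanicolaou and Kohler \cite{PK}, and a long calculation of the generator, which is omitted there. The later treatments of random boundaries that we know \cite{BG,BGW,Gomez} also go through that theorem, or prove an extension of it. We use no such theorem and no result of \cite{ABG}, from which we take only the system to be studied. The one limit theorem that we quote is Kolmogorov's tightness criterion.

The paper is organized as follows. Section \ref{sect:ideal} fixes the notation for the modes. Section \ref{sect:rand} defines the system and splits its coupling matrix in two parts. The theorem is stated, proved and discussed in section \ref{sect:limit}, and section \ref{sect:summary} is a summary. The dispersion coefficient is evaluated in appendix \ref{ap:kappa}. Appendix \ref{ap:back}, which the proof does not use, treats the backward going modes.

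The system in \cite{ABG} is awkward because its coupling matrix involves $\nu,\mu$ and two of their derivatives, and does not conserve energy. We show that everything in this matrix except a boundary term is an exact derivative, which a change of unknown close to the identity removes. This has three consequences. The diffusion coefficients can be read off from the boundary term, with no cancellations to find. The new unknown stays bounded pathwise, so the second order terms can be replaced by their means, although they depend on the boundaries at larger ranges. What remains is a linear flow on a sphere, for which one identity gives both tightness and the limit.

The individual tools are classical. The Green identity in Lemma \ref{lem:split} is of Hadamard--Rellich type, and a case of it appears in \cite[section 6.3]{ABG} as a simplification of the final coefficients. Coupling through the normal derivatives of the modes at the boundary is familiar from perturbation theory \cite{BF}, as is the comparison of local and ideal mode expansions \cite{Marcuse}. Changes of unknown close to the identity come from the method of averaging \cite{BM}. Integrating twice and then using mixing is the idea behind \cite{Khas,PK,KeP}, and the closure of the moment equations is well known for random waveguides \cite{KoP,FGPS}. Our contribution is to apply the Green identity to the equation itself, before any averaging, and to use the resulting unitarity to shorten the rest.

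\section{Ideal waveguides}
\label{sect:ideal}
Let $\lambda_1>\lambda_2>\cdots$ be the Dirichlet eigenvalues of $\partial_\xi^2+V(\xi)$ in $(0,X)$, with real orthonormal eigenfunctions $\phi_j$. As in \cite{ABG}, we suppose that zero is not an eigenvalue. Let $N$ be the number of positive eigenvalues and set $\beta_j=\sqrt{|\lambda_j|}$. When $\eps=0$, equation \eqref{eq:helm} has the propagating solutions $\phi_je^{\pm i\beta_jz}$ for $j\le N$, and the evanescent ones $\phi_ne^{\pm\beta_nz}$ for $n>N$. The wavenumbers $\beta_1,\dots,\beta_N$ are distinct. The frequency is fixed throughout, and a prime denotes the derivative of a function of one variable.

\section{Waveguides with randomly perturbed boundaries}
\label{sect:rand}
The letter $\alpha$ stands for either $\nu$ or $\mu$, and $\sum_\alpha$ is the sum over the two. These processes are independent, stationary on $\RR$, centered and twice differentiable, and $\alpha,\alpha',\alpha''$ are bounded by a deterministic constant. Each is $\varphi$-mixing:
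\[
|\PP(B\,|\,A)-\PP(B)|\le\varphi(s)\quad\mbox{for }A\in\sigma\{\alpha(r),\,r\le z\},\ \ B\in\sigma\{\alpha(r),\,r\ge z+s\},
\]
with $\varphi\le1$ nonincreasing. We assume $\varphi\in L^1(\RR^+)$, which is weaker than the condition $\varphi\in L^{1/2}(\RR^+)$ in \cite{ABG}. We write $\cR_\alpha(s)=\EE[\alpha(0)\alpha(s)]$ and $\hat\cR_\alpha(k)=\int_\RR ds\,e^{iks}\cR_\alpha(s)$. The constants $C$, and those in $O(\cdot)$, are deterministic and independent of $\eps$ and $z$.

Mixing enters in two ways. First, if $\cF_z$ is generated by both processes up to range $z$, then the definition and independence give
\begin{equation}
\label{eq:mix}
\big|\EE[\alpha(z+s)\,|\,\cF_z]\big|\le C\varphi(s),\qquad s\ge0.
\end{equation}
In particular $\cR_\alpha$ is integrable. Second, call $Y(z)=F(\nu(z+\cdot),\mu(z+\cdot))$ a \emph{stationary functional} when $F$ is bounded and measurable. Then
\begin{equation}
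\label{eq:cov}
{\rm Cov}\big(Y(0),Y(z)\big)\to0\quad\mbox{as }|z|\to\infty.
\end{equation}
Indeed, this is clear for finite sums of products $F_1(\nu)F_2(\mu)$ of bounded functions of finitely many values, and such sums are dense in $L^2$.

\subsection{The closed system for the forward going modes}
\label{sect:system}
We recall the system of \cite[sections 3.4 and 4.3]{ABG}. The boundaries are straightened by
\[
x=\xi+\eps h(\xi,z),\qquad h=\sum_\alpha g_\alpha(\xi)\alpha(z),\qquad g_\nu(\xi)=\xi,\quad g_\mu(\xi)=X-\xi,
\]
and the forward going field is written as $\sum_{j\le N}\beta_j^{-1/2}a_j(z)e^{i\beta_jz}\phi_j(\xi)$. In the new coordinates the terms of order $\eps$ and $\eps^2$ in \eqref{eq:helm} have the matrix elements
\begin{align}
C^{(1)}_{jl}(z)&=\sum_\alpha\left[c_{\alpha,jl}\,\alpha+d_{\alpha,jl}\,(\alpha''+2i\beta_l\alpha')\right],&
C^{(2)}_{jl}(z)&=\frac{1}{2\sqrt{\beta_j\beta_l}}\int_0^Xd\xi\,\phi_j\cB_l\phi_l.\label{eq:C}
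\end{align}
Here, for all $j,l\ge1$,
\[
c_{\alpha,jl}=\frac{1}{2\sqrt{\beta_j\beta_l}}\int_0^Xd\xi\,\phi_j\left(-2g_\alpha'\phi_l''+g_\alpha V'\phi_l\right),\qquad
d_{\alpha,jl}=-\frac{1}{2\sqrt{\beta_j\beta_l}}\int_0^Xd\xi\,g_\alpha\phi_j\phi_l',
\]
and, with subscripts on $h$ for partial derivatives,
\[
\cB_l=(3h_\xi^2+h_z^2)\partial_\xi^2+(2i\beta_lh_\xi h_z+h_\xi h_{zz}+2h_{\xi z}h_z)\partial_\xi+\tfrac12h^2V''.
\]
Since $g_\alpha'=\pm1$ is constant, integration by parts shows that
\begin{equation}
\label{eq:sym}
c_{\alpha,jl}=c_{\alpha,lj},\qquad\mbox{and}\qquad d_{\alpha,jl}=-d_{\alpha,lj}\quad\mbox{for }j\ne l.
\end{equation}
The evanescent mode $n>N$ couples the propagating modes $j$ and $l$ through
\begin{equation}
\label{eq:W}
W^n_{jl}(z)=\sum_\alpha\int_\RR ds\,e^{-\beta_n|s|+i\beta_ls}\Big\{c_{\alpha,jn}\alpha(z)+d_{\alpha,jn}\big[\alpha''(z)+2\beta_n\,{\rm sgn}(s)\,\alpha'(z)\big]\Big\}C^{(1)}_{nl}(z+s).
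\end{equation}
For $j\le N$ the sequences $\sqrt{\beta_n}\,c_{\alpha,nj}$ and $\sqrt{\beta_n}\,d_{\alpha,nj}$ are square summable in $n$, by Bessel's inequality. Hence \eqref{eq:sym} and the Cauchy--Schwarz inequality give $\sum_{n>N}\sup_z|W^n_{jl}(z)|\le C$.

In the forward scattering approximation the vector $a=(a_1,\dots,a_N)$ is defined by
\begin{equation}
\label{eq:system}
\partial_za=\left[\eps\bH(z)+\eps^2\bG(z)+O(\eps^3)\right]a,\qquad a(0)=a_o,
\end{equation}
where $a_o\in\CC^N$ is fixed by the source and
\begin{equation}
\label{eq:HG}
H_{jl}=ie^{i(\beta_l-\beta_j)z}C^{(1)}_{jl},\qquad
G_{jl}=ie^{i(\beta_l-\beta_j)z}\Big[C^{(2)}_{jl}+\sum_{n>N}W^n_{jl}\Big].
\end{equation}
The theorem in \cite{ABG} is a statement about this system, without the remainder. We allow any remainder matrix of size $O(\eps^3)$.

\subsection{Splitting of the coupling matrix}
Define the real symmetric boundary coefficients
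\begin{equation}
\label{eq:q}
q_{\nu,jl}=\frac{X\phi_j'(X)\phi_l'(X)}{2\sqrt{\beta_j\beta_l}},\qquad
q_{\mu,jl}=-\frac{X\phi_j'(0)\phi_l'(0)}{2\sqrt{\beta_j\beta_l}}.
\end{equation}

\begin{lemma}
\label{lem:split}
For all $j,l\ge1$,
\begin{equation}
\label{eq:green}
c_{\alpha,jl}=q_{\alpha,jl}+(\lambda_j-\lambda_l)d_{\alpha,jl}.
\end{equation}
Consequently $\bH=\bH^o+\partial_z\bS$, where $\bH^o$ is skew Hermitian and $\bS$ is bounded, with entries
\begin{equation}
\label{eq:HS}
H^o_{jl}=ie^{i(\beta_l-\beta_j)z}\sum_\alpha q_{\alpha,jl}\,\alpha,\qquad
S_{jl}=e^{i(\beta_l-\beta_j)z}\sum_\alpha d_{\alpha,jl}\left[i\alpha'-(\beta_j+\beta_l)\alpha\right].
\end{equation}
\end{lemma}

\begin{proof}
Differentiating the eigenvalue equation shows that $\psi=-g_\alpha\phi_l'$ satisfies
\[
\psi''+(V-\lambda_l)\psi=-2g_\alpha'\phi_l''+g_\alpha V'\phi_l.
\]
Multiply by $\phi_j$ and integrate by parts twice. The left side becomes $(\lambda_j-\lambda_l)\int_0^X\phi_j\psi+[g_\alpha\phi_j'\phi_l']_0^X$, which proves \eqref{eq:green}. Next,
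\[
\partial_zS_{jl}=ie^{i(\beta_l-\beta_j)z}\sum_\alpha d_{\alpha,jl}\left[\alpha''+2i\beta_l\alpha'+(\beta_j^2-\beta_l^2)\alpha\right],
\]
and this equals $H_{jl}-H^o_{jl}$ by \eqref{eq:C} and \eqref{eq:green}.
\end{proof}

The substitution $a=(\bI+\eps\bS)\tilde a$, which is invertible for small $\eps$, therefore turns \eqref{eq:system} into
\begin{equation}
\label{eq:tilde}
\partial_z\tilde a=\big[\eps\bH^o+\eps^2\widetilde\bG+O(\eps^3)\big]\tilde a,\qquad
\widetilde\bG=\bG+\bH\bS-\bS\bH^o.
\end{equation}
By \eqref{eq:HG} and \eqref{eq:HS} we have $\widetilde G_{jl}(z)=e^{i(\beta_l-\beta_j)z}Y_{jl}(z)$, with stationary functionals $Y_{jl}$. Only the means of the diagonal entries will matter. They are evaluated in appendix \ref{ap:kappa}.

\begin{lemma}
\label{lem:kappa}
We have $\EE[\widetilde G_{jj}]=i\kappa_j$, where $\kappa_j=\sum_\alpha\big(\kappa^{(a)}_{\alpha,j}+\kappa^{(e)}_{\alpha,j}\big)$ is real. With the index $\alpha$ omitted from $\cR,g,c,d,q$,
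\begin{align}
\kappa^{(a)}_{\alpha,j}={}&\frac{\cR(0)}{2\beta_j}\int_0^Xd\xi\left[\tfrac12g^2V''\phi_j^2-3(\phi_j')^2\right]
-\frac{\cR''(0)}{2\beta_j}\Big[\frac12-\int_0^Xd\xi\,g^2(\phi_j')^2\Big]\nonumber\\
&+\sum_{l\le N,\,l\ne j}\Big\{\cR(0)(\beta_l+\beta_j)\big[d_{jl}^2(\beta_l^2-\beta_j^2)+2d_{jl}c_{jl}\big]-\cR''(0)(\beta_l-\beta_j)d_{jl}^2\Big\},\label{eq:ka}\\
\kappa^{(e)}_{\alpha,j}={}&\sum_{n>N}\bigg\{\frac{2q_{jn}^2}{(\beta_j^2+\beta_n^2)^2}\int_0^\infty ds\,e^{-\beta_ns}\cR''(s)\big[(\beta_n^2-\beta_j^2)\cos(\beta_js)-2\beta_j\beta_n\sin(\beta_js)\big]\nonumber\\
&\qquad\quad+2\beta_n\Big[\frac{c_{nj}^2}{\beta_j^2+\beta_n^2}\cR(0)-d_{nj}^2\cR''(0)\Big]\bigg\}.\label{eq:ke}
\end{align}
\end{lemma}

\section{The long range limit}
\label{sect:limit}
We fix $L>0$ and use the scaled range $t=\eps^2z\in[0,L]$. We state the theorem first. Then we compare $a$ with a unitary evolution, find the limit of that evolution, and put the generator in the form of \cite{ABG}. From now on $j,l\le N$.

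\subsection{The coupled mode diffusion process}
Introduce the vector fields on $\CC^N$
\[
A_{jl}=a_j\frac{\partial}{\partial a_l}-\overline{a_l}\frac{\partial}{\partial\overline{a_j}}=-\overline{A_{lj}},\qquad
B_{\alpha,\eta}=\sum_{\beta_j-\beta_l=\eta}q_{\alpha,jl}A_{jl}=-\overline{B_{\alpha,-\eta}},\qquad
\cK=i\sum_j\kappa_jA_{jj},
\]
where $\eta$ runs over the finite set of differences $\beta_j-\beta_l$, zero included.

\begin{theorem}
\label{thm:main}
Let $a$ solve \eqref{eq:system}. As $\eps\to0$, the process $a(t/\eps^2)$ converges in distribution in $C([0,L];\CC^N)$ to the diffusion Markov process started at $a_o$ with generator
\begin{equation}
\label{eq:gen}
\cL=\sum_{\alpha,\eta}\Big(\int_0^\infty ds\,e^{-i\eta s}\cR_\alpha(s)\Big)B_{\alpha,\eta}\overline{B_{\alpha,\eta}}+\cK.
\end{equation}
If the differences $\beta_j-\beta_l$, $j\ne l$, are distinct, then
\begin{equation}
\label{eq:genABG}
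\cL=\frac14\sum_{j\ne l}\Gamma^{(c)}_{jl}\big(A_{jl}\overline{A_{jl}}+\overline{A_{jl}}A_{jl}\big)
+\frac12\sum_{j,l}\Gamma^{(0)}_{jl}A_{jj}\overline{A_{ll}}
+\frac i4\sum_{j\ne l}\Gamma^{(s)}_{jl}(A_{jj}-A_{ll})+i\sum_j\kappa_jA_{jj},
\end{equation}
with the coefficients given below.
\end{theorem}

\noindent The dispersion coefficients $\kappa_j$ are those of Lemma \ref{lem:kappa}, and
\begin{gather*}
\Gamma^{(c)}_{jl}=\sum_\alpha q_{\alpha,jl}^2\hat\cR_\alpha(\beta_j-\beta_l),\qquad
\Gamma^{(0)}_{jl}=\sum_\alpha q_{\alpha,jl}^2\hat\cR_\alpha(0),\\
\Gamma^{(s)}_{jl}=2\sum_\alpha q_{\alpha,jl}^2\int_0^\infty ds\,\sin[(\beta_j-\beta_l)s]\,\cR_\alpha(s).
\end{gather*}
The operator \eqref{eq:genABG} and all its coefficients coincide with those in \cite[sections 4.4 and 4.4.1]{ABG}. The condition on the differences is implicit there, and we show in section \ref{sect:discuss} that \eqref{eq:genABG} can fail without it.

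\subsection{Reduction to a unitary evolution}
We use the following averaging lemma twice. Its weight $w^\eps$ may depend on the boundaries in any way.

\begin{lemma}
\label{lem:avg}
Let $Y$ be a stationary functional and $\eta\in\RR$. Set $m=\EE[Y(0)]$ if $\eta=0$ and $m=0$ otherwise. If the random functions $w^\eps$ satisfy $|w^\eps|\le C$ and $|\partial_zw^\eps|\le C\eps$ on $[0,L/\eps^2]$, then
\[
\lim_{\eps\to0}\EE\sup_{0\le z\le L/\eps^2}\Big|\eps^2\int_0^zdr\,\big[e^{i\eta r}Y(r)-m\big]w^\eps(r)\Big|=0.
\]
\end{lemma}

\begin{proof}
By stationarity, $\delta(T)=\EE\big|T^{-1}\int_z^{z+T}dr\,[e^{i\eta r}Y(r)-m]\big|$ does not depend on $z$. It tends to zero as $T\to\infty$, because the mean of this average does, and so does its variance by \eqref{eq:cov}. Cut $[0,z]$ into intervals of length $T$ and a remainder, and freeze $w^\eps$ at the left end of each interval. This bounds the expectation in the lemma by $C[\delta(T)+\eps T+\eps^2T]$. Take $T=\eps^{-1/2}$.
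\end{proof}

Let $\bkappa={\rm diag}(\kappa_j)$, and define $\bU$ and $u$ by
\begin{equation}
\label{eq:U}
\partial_z\bU=\big[\eps\bH^o(z)+i\eps^2\bkappa\big]\bU,\qquad\bU(0)=\bI,\qquad u(z)=\bU(z)a_o.
\end{equation}
The matrix $\bU(z)$ is unitary and $\cF_z$-measurable. In particular $u$ stays on the sphere of radius $|a_o|$.

\begin{proposition}
\label{prop:red}
As $\eps\to0$, $\ \EE\sup_{0\le z\le L/\eps^2}|a(z)-u(z)|\to0$.
\end{proposition}

\begin{proof}
By \eqref{eq:tilde}, the vector $y=\bU^*\tilde a$ satisfies
\[
\partial_zy=\big[\eps^2\bU^*(\widetilde\bG-i\bkappa)\bU+O(\eps^3)\big]y,\qquad y(0)=a_o+O(\eps).
\]
Gronwall's inequality gives $|y|\le C$ on $[0,L/\eps^2]$, so the remainder contributes $O(\eps)$ to $y$. Each component of $\bU^*(\widetilde\bG-i\bkappa)\bU y$ is a finite sum of terms
\[
\big[e^{i(\beta_l-\beta_j)z}Y_{jl}(z)-i\kappa_j\delta_{jl}\big]w^\eps(z),
\]
where $w^\eps$ is the product of an entry of $\bU^*$ and a component of $\bU y$. Thus $w^\eps$ is bounded and has derivative $O(\eps)$. The $\beta_j$ are distinct and $\EE[Y_{jj}]=i\kappa_j$, so Lemma \ref{lem:avg} gives $\EE\sup|y-a_o|\to0$. Finally, $a=(\bI+\eps\bS)\bU y$.
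\end{proof}

\subsection{The diffusion approximation}
It remains to find the limit of $u^\eps(t)=u(t/\eps^2)$. Let $f$ be a polynomial in the coordinates of $\CC^N$ and their conjugates. Equation \eqref{eq:U} says that
\[
\partial_z[f(u(z))]=\big[(\eps\cD_z+\eps^2\cK)f\big](u(z)),\qquad
\cD_z=i\sum_{\alpha,\eta}\alpha(z)e^{i\eta z}B_{\alpha,\eta}.
\]
Integrate this over $[z_1,z_2]$, and apply it once more to the polynomial $\cD_zf$ on $[z_1,z]$. With $z=r+s$ in the double integral we obtain the pathwise identity
\begin{align}
f(u(z_2))-f(u(z_1))={}&\eps\int_{z_1}^{z_2}dz\,[\cD_zf](u(z_1))+\eps^2\int_{z_1}^{z_2}dr\,[\cK f](u(r))\nonumber\\
&+\eps^2\int_0^{z_2-z_1}ds\int_{z_1}^{z_2-s}dr\,\big[(\cD_r+\eps\cK)\cD_{r+s}f\big](u(r)).\label{eq:twice}
\end{align}
The coefficients of $f$ may be random and $\cF_{z_1}$-measurable. In the last integrand, the only factors that are not $\cF_r$-measurable are the $\alpha(r+s)$ in $\cD_{r+s}$. Hence \eqref{eq:mix} gives
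\begin{equation}
\label{eq:key}
\Big|\EE\Big[\big[(\cD_r+\eps\cK)\cD_{r+s}f\big](u(r))\,\Big|\,\cF_r\Big]\Big|\le C\varphi(s)\big(|\nabla f|+|\nabla^2f|\big)(u(r)).
\end{equation}
We set $z_i=t_i/\eps^2$, with $0\le t_1<t_2\le L$, and proceed in three steps.

\medskip
\textbf{Step 1: Tightness.} Take $f(v)=|v-u(z_1)|^{2p}$, for $p=1,2$. The first integral in \eqref{eq:twice} vanishes because $\nabla f(u(z_1))=0$. Moreover, $|\nabla f|+|\nabla^2f|\le C|v-u(z_1)|^{2p-2}$ on the sphere. Since $\varphi$ is integrable, \eqref{eq:key} yields
\[
\EE|u^\eps(t_2)-u^\eps(t_1)|^{2p}\le C\int_{t_1}^{t_2}dt\,\EE|u^\eps(t)-u^\eps(t_1)|^{2p-2}.
\]
Using $p=1$ and then $p=2$, we get $\EE|u^\eps(t_2)-u^\eps(t_1)|^4\le C(t_2-t_1)^2$. Kolmogorov's criterion \cite[Theorem 12.3]{Bill} states that continuous processes with a common initial value and this uniform bound are tight in $C([0,L];\CC^N)$. Let $u^0$ be the limit in distribution along a subsequence.

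\medskip
\textbf{Step 2: The generator.} Now let $f$ be deterministic, and let $\Phi$ be a bounded continuous function of the path on $[0,t_1]$. Multiply \eqref{eq:twice} by the $\cF_{z_1}$-measurable variable $\Phi(u^\eps)$ and take expectations. The first integral contributes $O(\eps)$, by \eqref{eq:mix}. The last one contributes $\int_0^\infty ds\,J^\eps(s)$, where $J^\eps(s)=0$ for $s>z_2-z_1$, and $|J^\eps(s)|\le C\varphi(s)$ by \eqref{eq:key}.

Fix $s$. The term $\eps\cK$ contributes $O(\eps)$ to $J^\eps(s)$, and
\[
\cD_r\cD_{r+s}f=-\sum_{\alpha,\eta}\sum_{\tilde\alpha,\tilde\eta}e^{i(\eta+\tilde\eta)r}\,\alpha(r)\tilde\alpha(r+s)\,e^{i\tilde\eta s}B_{\alpha,\eta}B_{\tilde\alpha,\tilde\eta}f.
\]
Apply Lemma \ref{lem:avg} to each term, with $Y(r)=\alpha(r)\tilde\alpha(r+s)$ and $w^\eps(r)=[B_{\alpha,\eta}B_{\tilde\alpha,\tilde\eta}f](u(r))$. Only the terms with $\tilde\eta=-\eta$ and $\tilde\alpha=\alpha$ survive. Along the subsequence, therefore,
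\[
J^\eps(s)\to\sum_{\alpha,\eta}e^{-i\eta s}\cR_\alpha(s)\int_{t_1}^{t_2}dt\,\EE\Big[\Phi(u^0)\big[B_{\alpha,\eta}\overline{B_{\alpha,\eta}}f\big](u^0(t))\Big].
\]
Dominated convergence in $s$ gives, with $\cL$ as in \eqref{eq:gen},
\begin{equation}
\label{eq:mart}
\EE\big[\Phi(u^0)\big\{f(u^0(t_2))-f(u^0(t_1))\big\}\big]=\int_{t_1}^{t_2}dt\,\EE\big[\Phi(u^0)\,[\cL f](u^0(t))\big].
\end{equation}
This extends to $f\in C^2$ by polynomial approximation, so $u^0$ solves the martingale problem for $\cL$.

\medskip
\textbf{Step 3: Uniqueness.} The operator $\cL$ preserves the finite dimensional space of polynomials of at most a given degree. On this space \eqref{eq:mart} is a linear differential equation in $t_2$, with solution
\[
\EE\big[\Phi(u^0)f(u^0(t_2))\big]=\EE\big[\Phi(u^0)\,[e^{(t_2-t_1)\cL}f](u^0(t_1))\big].
\]
Polynomials are dense in the continuous functions on the sphere. Hence $u^0$ is a Markov process whose transition probabilities are determined by $\cL$, and its law does not depend on the subsequence. Together with Proposition \ref{prop:red}, this proves the convergence in Theorem \ref{thm:main}.

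\subsection{The form of the generator}
The term $\eta=0$ in \eqref{eq:gen} has $B_{\alpha,0}=\sum_jq_{\alpha,jj}A_{jj}$. Since $q_{\alpha,jj}q_{\alpha,ll}=q_{\alpha,jl}^2$ by \eqref{eq:q}, it equals the second sum in \eqref{eq:genABG}. If the nonzero differences are distinct, each of the other $B_{\alpha,\eta}$ is a single term $q_{\alpha,jl}A_{jl}$, and together they contribute
\[
\frac12\sum_{j\ne l}\big(\Gamma^{(c)}_{jl}-i\Gamma^{(s)}_{jl}\big)A_{jl}\overline{A_{jl}}.
\]
Exchanging $j$ and $l$ fixes $\Gamma^{(c)}_{jl}$, changes the sign of $\Gamma^{(s)}_{jl}$, and turns $A_{jl}\overline{A_{jl}}$ into $\overline{A_{jl}}A_{jl}$. Symmetrize, and use the commutator $[A_{jl},\overline{A_{jl}}]=-[A_{jl},A_{lj}]=A_{ll}-A_{jj}$. This gives the first and third sums in \eqref{eq:genABG}, and completes the proof of Theorem \ref{thm:main}. \qed

\subsection{Discussion}
\label{sect:discuss}
\begin{enumerate}
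\item The generator is also written in \cite{ABG} in terms of powers and phases, $a_j=P_j^{1/2}e^{i\theta_j}$. In these variables $iA_{jj}=\partial_{\theta_j}$. For $j\ne l$ we have $A_{jl}=-a_j\overline{a_l}(D_P+iD_\theta)$, where $D_P=\partial_{P_j}-\partial_{P_l}$ and $D_\theta=\frac12(P_j^{-1}\partial_{\theta_j}+P_l^{-1}\partial_{\theta_l})$. Because $A_{jl}(\overline{a_j}a_l)=P_j-P_l$,
\[
\tfrac12\big(A_{jl}\overline{A_{jl}}+\overline{A_{jl}}A_{jl}\big)=P_jP_l(D_P^2+D_\theta^2)+(P_l-P_j)D_P.
\]
Thus \eqref{eq:genABG} is $\cL_P+\cL_\theta$, with
\begin{align*}
\cL_P={}&\sum_{j\ne l}\Gamma^{(c)}_{jl}\big[P_jP_l(\partial_{P_j}-\partial_{P_l})\partial_{P_j}+(P_l-P_j)\partial_{P_j}\big],\\
\cL_\theta={}&\frac14\sum_{j<l}\Gamma^{(c)}_{jl}\Big[\frac{P_j}{P_l}\partial_{\theta_l}^2+\frac{P_l}{P_j}\partial_{\theta_j}^2+2\partial_{\theta_j}\partial_{\theta_l}\Big]
+\frac12\sum_{j,l}\Gamma^{(0)}_{jl}\partial_{\theta_j}\partial_{\theta_l}\\
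&+\frac12\sum_{j\ne l}\Gamma^{(s)}_{jl}\partial_{\theta_j}+\sum_j\kappa_j\partial_{\theta_j}.
\end{align*}
The first sum in $\cL_\theta$ is printed over $j\ne l$ in the arXiv version of \cite{ABG}. Each pair must be counted once for it to agree with the form \eqref{eq:genABG} given there.

\item Equal differences occur even for a constant wave speed $c_o$. If $(\omega X/\pi c_o)^2=297/8$, then $\beta_1:\beta_3:\beta_4=17:15:13$, so $\eta=\beta_1-\beta_3=\beta_3-\beta_4$. The operator \eqref{eq:genABG} maps $a_3\overline{a_4}$ to a multiple of itself. The true generator \eqref{eq:gen} also produces $a_1\overline{a_3}$, with coefficient $\sum_\alpha\hat\cR_\alpha(\eta)q_{\alpha,13}q_{\alpha,34}$, and this is nonzero whenever $\hat\cR_\nu(\eta)\ne\hat\cR_\mu(\eta)$. A nondegeneracy condition on the wavenumbers is made explicit in \cite{Gomez}.
\end{enumerate}

\section{Summary}
\label{sect:summary}
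We proved the diffusion limit of \cite{ABG} in three steps. A Green identity splits the coupling matrix into a skew Hermitian boundary term and an exact derivative. A change of unknown removes the derivative, and averaging reduces all the second order terms to a real phase shift of each mode. The remaining unitary evolution converges by the identity \eqref{eq:twice}, applied to polynomials. The proof needs only an integrable mixing rate and applies to resonant wavenumbers as well. Like the original theorem, it concerns the coupled mode system; we have not estimated the error made in passing from \eqref{eq:helm} to that system.

\appendix
\section{Proof of Lemma \ref{lem:kappa}}
\label{ap:kappa}
The entry $\widetilde G_{jj}$ is quadratic in $(\nu,\mu)$, and the cross terms have mean zero. So we treat one process $\alpha$ and drop its index. With $R_0=\cR(0)$ and $R_2=-\cR''(0)$, stationarity gives
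\[
\EE[\alpha^2]=R_0,\qquad\EE[(\alpha')^2]=-\EE[\alpha\alpha'']=R_2,\qquad\EE[\alpha\alpha']=\EE[\alpha'\alpha'']=0.
\]
There are three contributions.

\medskip
\textbf{The term $C^{(2)}_{jj}$.} We have $\EE[\cB_j]=R_0\big(3\partial_\xi^2+\frac12g^2V''\big)+R_2\big(g^2\partial_\xi^2+gg'\partial_\xi\big)$, and
\[
\int_0^Xd\xi\,\phi_j\big(g^2\phi_j''+gg'\phi_j'\big)=-\int_0^Xd\xi\,\big[g^2(\phi_j')^2+gg'\phi_j\phi_j'\big]=\frac12-\int_0^Xd\xi\,g^2(\phi_j')^2.
\]
Hence $\EE[C^{(2)}_{jj}]$ is the first line of \eqref{eq:ka}.

\medskip
\textbf{The term $\bH\bS-\bS\bH^o$.} Multiplying out \eqref{eq:HG} and \eqref{eq:HS}, we find
\[
\EE\big[H_{jl}S_{lj}-S_{jl}H^o_{lj}\big]=i(\beta_j+\beta_l)(q_{jl}d_{jl}-c_{jl}d_{lj})R_0-i(\beta_l-\beta_j)d_{jl}d_{lj}R_2.
\]
This vanishes for $l=j$, because $c_{jj}=q_{jj}$. For $l\ne j$, substitute $d_{lj}=-d_{jl}$ and $q_{jl}=c_{jl}+(\beta_l^2-\beta_j^2)d_{jl}$. The sum over $l$ is $i$ times the second line of \eqref{eq:ka}.

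\medskip
\textbf{The evanescent terms.} Suppose that two processes are obtained from $\alpha$ by derivatives and shifts which multiply $e^{ikz}$ by $m_1(k)$ and $m_2(k)$. Their product then has mean $\int\frac{dk}{2\pi}\hat\cR(k)m_1(-k)m_2(k)$. For the two factors in \eqref{eq:W}, with $l=j$,
\[
m_1(-k)=c_{jn}-d_{jn}\big[k^2+2ik\beta_n\,{\rm sgn}(s)\big],\qquad m_2(k)=e^{iks}\big[c_{nj}-d_{nj}(k^2+2\beta_jk)\big].
\]
The integrals converge since $k^4\hat\cR(k)$ is integrable. Let $\Delta(k)=(k+\beta_j)^2+\beta_n^2$. Integration in $s$ against $e^{-\beta_n|s|+i(k+\beta_j)s}$ gives a factor $2\beta_n/\Delta(k)$ and replaces $\beta_n\,{\rm sgn}(s)$ by $i(k+\beta_j)$. By \eqref{eq:sym} the two factors then coincide, and by \eqref{eq:green} both equal $q_{nj}-d_{nj}\Delta(k)$. Therefore
\[
\EE[W^n_{jj}]=2\beta_n\int_\RR\frac{dk}{2\pi}\,\hat\cR(k)\,\frac{[q_{nj}-d_{nj}\Delta(k)]^2}{\Delta(k)}.
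\]
To put this in the form \eqref{eq:ke}, use $c_{nj}=q_{nj}-d_{nj}\Delta(0)$ to write the fraction as
\[
q_{nj}^2\Big[\frac1{\Delta(k)}-\frac1{\Delta(0)}\Big]+\frac{c_{nj}^2}{\Delta(0)}+d_{nj}^2(k^2+2\beta_jk).
\]
Since $\hat\cR$ is even, the last two terms give the second line of \eqref{eq:ke}. For the first term set $\zeta=\beta_n-i\beta_j$ and integrate by parts twice, using $\cR'(0)=0$:
\[
2\beta_n\int_\RR\frac{dk}{2\pi}\,\hat\cR(k)\Big[\frac1{\Delta(k)}-\frac1{\Delta(0)}\Big]
=2\,{\rm Re}\int_0^\infty ds\,e^{-\zeta s}[\cR(s)-\cR(0)]
=2\,{\rm Re}\int_0^\infty ds\,\frac{e^{-\zeta s}}{\zeta^2}\cR''(s).
\]
Multiplied by $q_{nj}^2$, this is the first line of \eqref{eq:ke}. The sum over $n$ converges absolutely and commutes with the expectation, by the bound after \eqref{eq:W}. \qed

\section{The backward going modes}
\label{ap:back}
Before the forward scattering approximation is made, the amplitudes $a$ are coupled in \cite[section 3]{ABG} to backward going amplitudes $b$. The pair $(a,b)$ solves a system of the form \eqref{eq:system}, with $\bH$ and $\bG$ replaced by
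\[
\begin{bmatrix}\bH&\bH^b\\ \overline{\bH^b}&\overline{\bH}\end{bmatrix}\quad\mbox{and}\quad
\begin{bmatrix}\bG&\bG^b\\ \overline{\bG^b}&\overline{\bG}\end{bmatrix},\qquad\mbox{where}\quad
H^b_{jl}=ie^{-i(\beta_j+\beta_l)z}\,\overline{C^{(1)}_{jl}},
\]
and with the conditions $a(0)=a_o$ and $b(L/\eps^2)=0$. The entry $G^b_{jl}$ is $e^{-i(\beta_j+\beta_l)z}$ times a stationary functional whose value plays no role. Our method shows that when the backscattering coefficients vanish, discarding $b$ affects only the dispersion coefficient.

\begin{proposition}
Suppose that $\hat\cR_\alpha(\beta_j+\beta_l)=0$ for both $\alpha$ and all $j,l\le N$. With probability tending to one, the problem for $(a,b)$ has a unique solution. Moreover, $\sup_z|b(z)|\to0$ in probability, and $a(t/\eps^2)$ converges as in Theorem \ref{thm:main}, with $\kappa_j$ replaced by $\kappa_j+\kappa_j^{(b)}$, where
\[
\kappa_j^{(b)}=-\sum_{l\le N}{\rm Im}\,I_{jl},\qquad
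I_{jl}=\int_0^\infty ds\,e^{i(\beta_j+\beta_l)s}\,\EE\Big[\overline{C^{(1)}_{jl}(0)}\,C^{(1)}_{lj}(s)\Big].
\]
\end{proposition}

\begin{proof}
We show that $\bH^b$ is an exact derivative too, using the standard corrector \cite{Kushner}
\[
\bS^b(z)=-\int_0^\infty ds\,\EE[\bH^b(z+s)\,|\,\cF_z].
\]
It is bounded, because \eqref{eq:mix} holds for $\alpha'$ and $\alpha''$ as well. The $(j,l)$ entry $M(z)$ of $\int_0^z\bH^b-\bS^b(z)+\bS^b(0)$ is a martingale whose increments are stationary up to a deterministic phase, so $\EE|M(z)|^2$ is proportional to $z$. The constant is the limit of $z^{-1}\EE|\int_0^zH^b_{jl}|^2$, which is the spectral density of $C^{(1)}_{jl}$ at $k=-\beta_j-\beta_l$. It vanishes by assumption. Hence $M=0$, and $\bS^b$ has a version with $\partial_z\bS^b=\bH^b$.

The splitting in Lemma \ref{lem:split} thus holds for the full system, with skew Hermitian part ${\rm diag}(\bH^o,\overline{\bH^o})$, with $\bS^b$ and $\overline{\bS^b}$ as the off-diagonal blocks of the bounded matrix, and with the $2N$ distinct wavenumbers $\pm\beta_j$. The entry $\widetilde G_{jj}$ in \eqref{eq:tilde} gains the term $(\bH^b\overline{\bS^b})_{jj}$, of mean $-\sum_lI_{jl}$. The multipliers $c_{\alpha,jl}-d_{\alpha,jl}(k^2+2\beta_lk)$ that define $C^{(1)}_{jl}$ are real. So $2\,{\rm Re}\,I_{jl}$ is the cross spectral density of $C^{(1)}_{jl}$ and $C^{(1)}_{lj}$ at $k=-\beta_j-\beta_l$, which is zero. The added mean is therefore $i\kappa_j^{(b)}$.

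Define $\bU$ by \eqref{eq:U} with $\kappa_j+\kappa_j^{(b)}$ in place of $\kappa_j$. The proof of Proposition \ref{prop:red}, applied to each column, shows that the propagator of the full system differs from ${\rm diag}(\bU,\overline{\bU})$ by a term that tends to zero in probability, uniformly on $[0,L/\eps^2]$. So its lower right block is invertible with probability tending to one, and the condition $b(L/\eps^2)=0$ then determines $b(0)$, which tends to zero in probability. It follows that $b\to0$ and $a-\bU a_o\to0$ uniformly, in probability. The rest of the proof of Theorem \ref{thm:main} holds for any real $\kappa_j$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ABG} R. Alonso, L. Borcea and J. Garnier, \emph{Wave propagation in waveguides with random boundaries}, Commun. Math. Sci., 11 (2013), pp. 233--267. Section and theorem numbers refer to arXiv:1111.1118.
\bibitem{BF} F. G. Bass and I. M. Fuks, \emph{Wave Scattering from Statistically Rough Surfaces}, Pergamon, Oxford, 1979.
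\bibitem{Bill} P. Billingsley, \emph{Convergence of Probability Measures}, Wiley, New York, 1968.
\bibitem{BM} N. N. Bogoliubov and Y. A. Mitropolsky, \emph{Asymptotic Methods in the Theory of Non-Linear Oscillations}, Gordon and Breach, New York, 1961.
\bibitem{BG} L. Borcea and J. Garnier, \emph{Paraxial coupling of propagating modes in three-dimensional waveguides with random boundaries}, Multiscale Model. Simul., 12 (2014), pp. 832--878.
\bibitem{BGW} L. Borcea, J. Garnier and D. Wood, \emph{Transport of power in random waveguides with turning points}, Commun. Math. Sci., 15 (2017), pp. 2327--2371.
\bibitem{FGPS} J.-P. Fouque, J. Garnier, G. Papanicolaou and K. S{\o}lna, \emph{Wave Propagation and Time Reversal in Randomly Layered Media}, Springer, New York, 2007.
\bibitem{Gomez} C. Gomez, \emph{Wave propagation in underwater acoustic waveguides with rough boundaries}, Commun. Math. Sci., 13 (2015), pp. 2005--2052.
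\bibitem{KeP} H. Kesten and G. Papanicolaou, \emph{A limit theorem for turbulent diffusion}, Comm. Math. Phys., 65 (1979), pp. 97--128.
\bibitem{Khas} R. Z. Khasminskii, \emph{A limit theorem for the solutions of differential equations with random right-hand sides}, Theory Probab. Appl., 11 (1966), pp. 390--406.
\bibitem{KoP} W. Kohler and G. Papanicolaou, \emph{Wave propagation in a randomly inhomogeneous ocean}, in Wave Propagation and Underwater Acoustics, Lecture Notes in Physics 70, Springer, Berlin, 1977.
\bibitem{Kushner} H. J. Kushner, \emph{Approximation and Weak Convergence Methods for Random Processes}, MIT Press, Cambridge, 1984.
\bibitem{Marcuse} D. Marcuse, \emph{Theory of Dielectric Optical Waveguides}, Academic Press, New York, 1974.
\bibitem{PK} G. Papanicolaou and W. Kohler, \emph{Asymptotic theory of mixing stochastic ordinary differential equations}, Comm. Pure Appl. Math., 27 (1974), pp. 641--668.
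\end{thebibliography}

\end{document}
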